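\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\bG}{\overline G}
\newcommand{\bl}{b_1^{(2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmtrees}{Theorem~\ref{thm:trees}}
\numberwithin{equation}{section}

\begin{document}
\title{The index of a boundary map to a dendrite and the first $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulbois and Hilion bounded by $2N-2$ the index of the map from $\partial F_N$ to a very small $\R$-tree with dense orbits. We prove the bound $2\bl(G)$ for equivariant continuous maps from a Gromov, Bowditch or Floyd boundary of a finitely generated group $G$ to a dendrite.

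No invariant metric is needed. The only hypothesis is a bound on the orders of the finite subgroups that fix arcs, which always holds for hyperbolic groups and for torsion-free groups. The inequality is sharp, and it fails for arbitrary convergence actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be an $\R$-tree with a minimal, very small action of the free group $F_N$ with dense orbits. Levitt and Lustig \cite{LL} constructed an equivariant map $\CQ$ from $\partial F_N$ onto the union $\widehat T$ of the completion and the boundary of $T$. For the observers' topology, $\CQ$ is continuous and $\widehat T$ is a dendrite \cite{CHL07}. The fibres of $\CQ$ play the role of the sets of ends of the leaves of a foliation. Coulbois and Hilion \cite{CH} counted the ends in excess of two by an index, and showed that this index is at most $2N-2$.

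The number $2N-2$ is twice the first $\ell^2$-Betti number of $F_N$. Read in this way, the inequality requires neither a free group nor an isometric action. In the statement below, a boundary is any compactification with the visibility property of Definition~\ref{def:boundary}. Gromov boundaries, Bowditch boundaries and Floyd boundaries are examples.

\begin{thmmain}
Let $M$ be a boundary of an infinite finitely generated group $G$. Let $G$ act by homeomorphisms on a dendrite $D$, and let $\CQ:M\to D$ be continuous and equivariant. Assume that the finite subgroups of $G$ which fix an arc of $D$ pointwise have bounded order. Then
\[
\ind(\CQ)\leq 2\,\bl(G).
\]
\end{thmmain}

If $G$ has $N$ generators then $\bl(G)\leq N-1$. Thus the bound $2N-2$ holds for every torsion-free group and every hyperbolic group on $N$ generators.

Section~\ref{sec:sharp} gives cases of equality, and shows that the theorem becomes false if $M$ is only required to carry a minimal convergence action. We do not know whether the hypothesis on finite subgroups can be removed.

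\subsection{The index of a boundary map}

Write $G_P$ for the stabilizer of $P\in D$ and $\Lambda G_P\subset M$ for its limit set. The \textbf{regular fibre} of $P$ is $\CQ_r\inv(P)=\CQ\inv(P)\smallsetminus\Lambda G_P$. With the convention $1/\infty=0$, we define
\[
\ind(P)=\sum_{[\xi]\in\CQ_r\inv(P)/G_P}\frac1{\#G_\xi}+2\,\bl(G_P)-\frac2{\#G_P},
\qquad
\ind(\CQ)=\sum_{[P]\in\CQ(M)/G}\max(0;\ind(P)).
\]
If $G_P$ is trivial, then $\ind(P)=\#\CQ\inv(P)-2$. If $G_P$ is free of rank $r$, the last two terms add up to $2r-2$. For $F_N$ we therefore recover the $\CQ$-index of \cite{CH}.

\subsection{Isometric actions}

For $\R$-trees the map $\CQ$ does not have to be given in advance.

\begin{thmtrees}
Let $G$ be a finitely generated relatively hyperbolic group with infinite Bowditch boundary $M$. Let $G$ act minimally by isometries on an $\R$-tree $T$ which is not a point. Assume that parabolic subgroups fix points and that arc stabilizers are finite of bounded order. Then the orbit maps extend continuously to an equivariant map $\CQ:M\to\widehat T$, and $\ind(\CQ)\leq2\,\bl(G)$.
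\end{thmtrees}

This applies to all hyperbolic groups acting with finite arc stabilizers. It also applies to a free product $G=G_1*\dots*G_p*F_r$, where the $G_i$ are infinite and finitely generated. Here $\bl(G)=p+r-1+\sum\bl(G_i)$. If arc stabilizers are trivial and each $G_i$ is the stabilizer of a point $P_i\in T$, we obtain
\[
\sum_{[P],\ G_P=1}\max(0;\#\CQ\inv(P)-2)+\sum_{i=1}^p\#(\CQ_r\inv(P_i)/G_i)\leq2(p+r)-2 .
\]

\subsection{Earlier work}

Ends of leaves of systems of isometries were studied by Gaboriau \cite{Gab}. After \cite{CH}, the closest result is due to Guirardel and Horbez \cite{GH}. They construct $\CQ$ for very small trees with dense orbits of free products of countable groups. They prove that only finitely many orbits of points have more than two preimages, without giving an index inequality.

Kapovich and Lustig \cite{KL} and Dowdall, Kapovich and Taylor \cite{DKT} used the bound of \cite{CH} to control fibres of Cannon--Thurston maps. Uniform finiteness of such fibres is proved in many more settings in \cite{BHLM}. Field \cite{Field} produced dendrite quotients of Gromov boundaries which do not come with an invariant metric. For the different problem of counting branch points, see Gaboriau and Levitt \cite{GL} and Fioravanti \cite{Fio}.

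\subsection{Cutting the leaves}

As in \cite{CH}, we compare the index with the Euler characteristic of a graph, and we use an analogue of the compact heart of \cite{CHL09}. There the graph comes from the Cayley tree through the Rips Machine. Here there is no Cayley tree, and we build the graph from the singular leaves themselves.

We start with isometric actions. Almost every leaf has at most two limit points (Section~\ref{sec:generic}). We cut each singular leaf so as to separate its ends, and we extend these cuts to nearby leaves, stopping at generic ones. This turns every leaf into a tree (Section~\ref{sec:cuts}). Gluing the trees gives a graph. Each two-ended leaf at which a cut stops creates one cycle, but also two cusps, and these contributions cancel (Section~\ref{sec:index}). A general dendrite is then treated by induction on $\bl(G)$, using Guirardel's structure theorem \cite{Gui} (Section~\ref{sec:dendrites}). The inequality of \cite{CH} is not used.

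\section{Boundaries, dendrites and graphs}

Throughout, $G$ is an infinite group with a fixed finite symmetric generating set. Geodesics are taken in the Cayley graph unless we say otherwise. For a group $H$ and an $H$-set $X$ we write
\[
b(H)=\bl(H),\qquad \beta(H)=b(H)-\frac1{\#H},\qquad \|X\|_H=\sum_{[x]\in X/H}\frac1{\#H_x},
\]
and $\|X\|=\|X\|_G$. Thus $\ind(P)=\|\CQ_r\inv(P)\|_{G_P}+2\beta(G_P)$.

\subsection{Boundaries}

A sequence of subsets of $G$ \textbf{escapes} if it eventually avoids each finite set.

\begin{defn}\label{def:boundary}
Let $(\bG,d)$ be a compact metric space containing $G$ as a dense open discrete subset, to which left translations extend continuously. Then $M=\bG\smallsetminus G$ is a \textbf{boundary} of $G$ if
\begin{enumerate}
\item[(V)] along every escaping sequence of quasi-geodesic segments with uniform constants, the $d$-diameter tends to $0$.
\end{enumerate}
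\end{defn}

Floyd compactifications satisfy (V) \cite{Kar,GP}. So do Gromov and Bowditch compactifications, which are quotients of Floyd compactifications \cite{Ger}. If $H\leq G$ is infinite, finitely generated and undistorted, its \textbf{limit set} $\Lambda H=\overline H\cap M$ is a boundary of $H$.

By (V), $d(g,gs)\to0$ as $g\to\infty$ for each fixed $s\in G$. Moreover geodesic rays converge, and distinct points of $M$ are joined by bi-infinite geodesics. We also have the convergence property \cite{Kar}:
\begin{enumerate}
\item[(C)] if $u_n\to a\in M$ and $u_n\inv\to r$, then $u_nz\to a$ uniformly for $z$ in compact subsets of $\bG\smallsetminus\{r\}$.
\end{enumerate}
Indeed, if $z_n\in G$ stays away from $r$, the geodesics $[u_n\inv,z_n]$ meet a fixed finite set. So escaping geodesics join $u_nz_n$ to points at bounded distance from $u_n$.

We use the standard consequences of (C), see \cite{Bow99}. A subgroup $H$ acts properly on $\bG\smallsetminus\Lambda H$. If $\#M=2$ then $G$ is virtually cyclic. If $\#M\geq3$ then $M$ is perfect and minimal, and $G$ contains $F_2$. A fixed point of a loxodromic element has virtually cyclic stabilizer.

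\subsection{Bowditch boundaries}

Relative hyperbolicity is understood as in \cite{Bow12}. The group acts on a connected fine hyperbolic graph with finitely many orbits of edges, finite edge stabilizers and finitely generated vertex stabilizers. The Bowditch boundary consists of the Gromov boundary of this graph (the conical points) and its vertices of infinite valence (the parabolic points). The stabilizer of a parabolic point $p$ acts cocompactly on the complement of $p$, and it is undistorted \cite{Osin}. The stabilizer of a conical point is finite or virtually cyclic.

An element of a subset of $G$ is called \textbf{shortest} if it is closest to $1$ in the cusped graph of \cite{GM}. The next lemma is essentially known, compare \cite{GP}.

\begin{lem}\label{lem:bowditch}
Let $M$ be an infinite Bowditch boundary of $G$, and let $p\in M$ be parabolic.
\begin{enumerate}
\item The elements $u$ which are shortest in $G_pu$ do not accumulate at $p$.
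\item If $g_n\to p$, there are $h_n\in G_p$ such that the geodesics $[h_n,g_n]$ escape.
\item If $g_n$ and $g'_n$ converge to the same conical point, the geodesics $[g_n,g'_n]$ escape.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $u$ is close to $p$, a geodesic of the cusped graph from $1$ to $u$ goes deep into the horoball of $p$. It leaves this horoball at bounded distance from some $h\in G_p$, and $h\inv u$ is shorter than $u$.

(2) Write $g_n=h_nu_n$ with $u_n$ shortest in $G_pg_n$. By (1), $u_n$ stays away from $p$, so $h_n\inv\to p$. Suppose that infinitely many $[h_n,g_n]$ contain the same element $w$. Then $h_n\inv w$ lies on a geodesic $[1,u_n]$ and tends to $p$. By (V), so does $u_n$, a contradiction.

(3) Otherwise a subsequence converges to a bi-infinite geodesic $\gamma$ with both ends at the conical point $\xi$. Choose $u_n$ such that $u_n$ and $u_n\xi$ have distinct limits in $M$. By (V), both halves of $u_n\gamma$ starting at $u_n\gamma(0)$ meet a fixed finite set. As $u_n\gamma$ is geodesic and $u_n\gamma(0)\to\infty$, this is impossible.
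\end{proof}

\subsection{Dendrites}

A \textbf{dendrite} $D$ is a compact, connected, locally connected metrizable space without simple closed curves. We refer to \cite[Chapter~X]{Nad}. Two distinct points are joined by a unique arc $[y,z]$. Sets of small diameter have convex hulls of small diameter. Every point has arbitrarily small neighbourhoods with finite frontier.

A \textbf{direction} at $y$ is a component of $D\smallsetminus\{y\}$. Only countably many points have more than two directions. A point with one direction is \textbf{terminal}, and $T$ denotes the set of points with at least two. Arcs are never reduced to a point, and arc stabilizers are pointwise stabilizers.

An action of $G$ is \textbf{null} if $\diam(gI)\to0$ as $g\to\infty$ for every arc $I\subset T$. Equivalently, for all arcs $I,J\subset T$, we have $J\subset gI$ for only finitely many $g$. We fix $x\in T$, and denote by $K_0$ the union of the segments $[x,sx]$, where $s$ ranges over the generators.

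An equivariant continuous map $\CQ:M\to D$ is \textbf{non-elementary} if $M$ is infinite, $\CQ$ is not constant, and $D$ is the closed convex hull of $\CQ(M)$. Let $\Omega$ be the set of $y\in D$ such that two distinct points of $\CQ\inv(y)$ are joined by a geodesic through $1$. Then $G\Omega$ is the set of points with at least two preimages.

\begin{lem}\label{lem:null}
Let $\CQ$ be non-elementary. Let $K$ be the closed convex hull of $\Omega$ and finitely many points of $T\cup G\Omega$. If $u_n\to a\in M$, then $u_nK$ converges to $\{\CQ(a)\}$.
\end{lem}

\begin{proof}
Any bi-infinite geodesic through $u_n$ has a half at distance at least $|u_n|/2$ from $1$. By (V), $u_n\Omega\to\{\CQ(a)\}$, and the same holds for each translate of $\Omega$. Now let $y\in T$. We may assume that $u_n\inv\to r$. As $M$ is perfect, $y$ lies between $\CQ(\eta)$ and $\CQ(\eta')$ for some $\eta,\eta'\neq r$. So $u_ny\to\CQ(a)$ by (C). We conclude by taking convex hulls.
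\end{proof}

In particular the action is null, and arc stabilizers are finite. The connected set $GK_0$ is dense, hence equal to $T$. So $T$ has no proper invariant subtree, and each arc of $T$ is covered by finitely many translates of $K_0$.

\begin{lem}\label{lem:terminal}
Let $\CQ$ be non-elementary, with arc stabilizers of order at most $k$. If $P\in\CQ(M)$ is terminal and $G_P$ is infinite, then $P$ has a single preimage, $G_P$ is virtually cyclic and $\ind(P)=0$.
\end{lem}

\begin{proof}
The elements fixing an arc that ends at $P$ form a subgroup of order at most $k$. Let $g$ be another element of $G_P$. Up to inversion, it sends some $y\in T$ into the interior of $[y,P]$. Then $g^ny$ and $g^{-n}y$ have distinct limits. By Lemma~\ref{lem:null}, $g$ is loxodromic and its two fixed points have distinct images. The closed $g$-invariant set $\CQ\inv(P)$ does not contain both, so it is reduced to one of them.
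\end{proof}

\subsection{Graphs}\label{sec:graphs}

Two bipartitions of a set are \textbf{nested} if a side of one is contained in a side of the other. Consider a family of distinct, pairwise nested bipartitions, and a non-empty subset $L$ meeting all the sides. Suppose that any two elements of $L$ are separated by only finitely many bipartitions. Then the family is the set of edges of a \textbf{dual tree} \cite[Chapter~II]{DD}. A vertex is a choice of pairwise intersecting sides, one for each bipartition, all but finitely many of which contain a given element of $L$. Each element of $L$ \textbf{sits} at a vertex, and these vertices span the tree. The endpoints of an edge choose, in each other bipartition, the side that contains a side of this edge.

\begin{lem}\label{lem:euler}
Let $G$ act without inversion on a connected graph $\Gamma$, with finite or virtually cyclic edge stabilizers. Assume that $H_1(\Gamma)$ is generated by cycles $z_c$, indexed by a $G$-set $C$ with finite stabilizers, such that $gz_c=\pm z_{gc}$. If $\Gamma_0=(V_0,E_0)$ is an invariant subgraph which is finite modulo $G$, then
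\[
\sum_{[v]\in V_0/G}\beta(G_v)+\|E_0\|\leq b(G)+\|C\|.
\]
\end{lem}

\begin{proof}
Let $h_i(X)$ be the von Neumann dimension of $H_i^G(EG\times X;\mathcal NG)$, so that $h_i(G/H)=b_i^{(2)}(H)$ \cite[Chapter~6]{Luck}. When an invariant set $E$ of edges is attached, the relative groups in degrees $0$, $1$, $2$ have dimensions $0$, $\|E\|$, $0$. Thus the left-hand side is $h_1(\Gamma_0)-h_0(\Gamma_0)$. Adding first the other vertices and then the other edges shows that $h_1(\Gamma_0)\leq h_1(\Gamma)$. Finally there is an exact sequence
\[
\mathcal NG\otimes_{\Z G}H_1(\Gamma)\to H_1^G(EG\times\Gamma;\mathcal NG)\to H_1(G;\mathcal NG),
\]
whose first term has dimension at most $\|C\|$.
\end{proof}

For instance, let $G_v$ be an infinite vertex group in a non-trivial one-edge splitting of $G$ over a group $G_e$ of order at most $k$. In the case of an amalgam, the other vertex group has order at least $2\#G_e$. So, in the spirit of Linnell's accessibility theorem \cite{Lin},
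\begin{equation}\label{eq:gap}
b(G_v)\leq b(G)-\frac1{2k}.
\end{equation}

\section{Generic leaves}\label{sec:generic}

A \textbf{metric dendrite} is a dendrite $D$, not a point, with a null action of $G$ and an invariant metric that makes $T$ a minimal $\R$-tree with the same arcs. In this section $D$ is a metric dendrite, $\lambda$ is the length measure on $T$, and $M$ is a boundary of $G$. No map $\CQ$ is given yet. For $y\in D$ and $E\subset D$ we put
\[
W_y(E)=\{g\in G\ |\ y\in gE\}.
\]
We denote by $\Lambda(y)\subset M$ the set of accumulation points of $W_y(K_0)$.

\subsection{Limit points}

The ordering in the next proof is that of Bestvina, Bromberg and Fujiwara \cite{BBF}.

\begin{lem}\label{lem:count}
Let $\Phi$ be a finite set with pseudo-metrics $d_g$, $g\in\Phi$. Assume that for distinct $g,h,z$ we have $d_g(h,z)<1$ or $d_h(g,z)<1$. Call $g$ branching if three elements of $\Phi\smallsetminus\{g\}$ are at pairwise $d_g$-distance greater than $8$. Then at most $\frac58\#\Phi$ elements are branching.
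\end{lem}

\begin{proof}
Fix $o\in\Phi$. For $z\neq o$, let $Y(z)=\{g\neq o,z\ |\ d_g(o,z)\geq3\}$. For distinct $g,h\in Y(z)$, write $g<h$ if $d_g(h,z)<1$. In that case $d_g(h,o)>2$, so $d_h(g,o)<1$ and $d_h(g,z)>2$. Thus exactly one of $g<h$ and $h<g$ holds. If $g<h<l$, then $d_h(g,l)>1$, so $d_l(g,h)<1$ and $d_l(g,z)>1$, which gives $g<l$. When $Y(z)$ is not empty, call its largest element the parent of $z$.

Let $z=z_0,z_1,\dots$ be the sequence of successive parents. We claim that $z_i\neq z$ and $d_{z_i}(z_{i-1},z)<1$ for $i\geq1$. This is clear for $i=1$. If it holds for $i$, then $d_{z_i}(o,z)>2$, and for $h\neq z_i$ we get
\begin{equation}\label{eq:parent}
d_{z_i}(h,o)<1\quad\Longrightarrow\quad h\neq z\text{ and }d_h(z_i,z)<1.
\end{equation}
This applies to $h=z_{i+1}$ and proves the claim. As $z$ is arbitrary, the sequence has no repetition and terminates.

Suppose that $g\neq o,z$ and $d_g(o,z)\geq4$. If $g\in Y(z_{i-1})$ and $g\neq z_i$, then $g<z_i$, and \eqref{eq:parent} gives $g\in Y(z_i)$. Hence $g$ is the parent of some $z_i$, and $d_g(z_i,z)<1$. It follows that each branching element other than $o$ is the parent of at least two elements. So there are at most $(\#\Phi+1)/2$ branching elements, and there are none if $\#\Phi<4$.
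\end{proof}

The second part of the following proposition is a variant of Adams' theorem on amenable treed equivalence relations \cite{Adams}. Both parts use mass transport, see \cite{AL}.

\begin{prop}\label{prop:generic}
\begin{enumerate}
\item Let $E\subset T$ be Borel. For almost every $y\in GE$, the set $W_y(E)$ accumulates at every point of $\Lambda(y)$.
\item For almost every $y\in T$, we have $\#\Lambda(y)\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Enumerate $G$ by non-decreasing word length. For $y\in K_0\cap GE$, let $u(y)$ be the first element of $W_y(E)$. By invariance of $\lambda$,
\[
\int_E\#\{g\ |\ gz\in K_0,\ u(gz)=g\}\,d\lambda(z)\leq\lambda(K_0)<\infty .
\]
So for almost every $y\in GE$, the nearest point projection $g\mapsto g'=g\,u(g\inv y)$ from $W_y(K_0)$ to $W_y(E)$ is finite-to-one. If $g_n\to\xi\in M$, then $g'_n\to\infty$. Since $g'_n$ is a nearest point, the geodesics $[g_n,g'_n]$ escape. Hence $g'_n\to\xi$.

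(2) Otherwise there are $\delta>0$ and a set $E\subset K_0$ of positive measure on which $\Lambda(y)$ contains three points pairwise more than $10\delta$ apart. By (C), there is a finite symmetric set $F\ni1$ such that, for $u\notin F$ and $z\in G$,
\[
d(u,z)<\delta\quad\text{or}\quad d(u\inv,u\inv z)<\delta .
\]
Choose a finite set $F'\supset F$ such that $d(u,uf)<\delta$ for $u\notin F'$ and $f\in F$.

For $y\in E$ and $t>0$, let $\Phi_t(y)$ be the set of $g\in W_y(E)$ such that $gK_0$ and $K_0$ coincide in the ball of radius $t$ about $y$. This set is finite because the action is null. For $g\in\Phi_t(y)$ we have $\Phi_t(g\inv y)=g\inv\Phi_t(y)$. Thus, for Borel $E'\subset E$,
\begin{equation}\label{eq:transport}
\lambda(E')=\int_E\frac{\#\{g\in\Phi_t(y)\ |\ g\inv y\in E'\}}{\#\Phi_t(y)}\,d\lambda(y).
\end{equation}
Let $E_t$ be the set of $y\in E$ such that $\Phi_t(y)\smallsetminus F'$ does not contain three points pairwise more than $10\delta$ apart. For all but countably many $y$, the sets $\Phi_t(y)$ increase to $W_y(E)$ as $t\to0$. By (1), $\lambda(E_t)\to0$.

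Now let $\Phi\subset\Phi_t(y)$ be maximal such that $g\inv h\notin F$ for distinct $g,h\in\Phi$. Then $\Phi_t(y)\subset\Phi F$. Lemma~\ref{lem:count} applies to $\Phi$ with $d_g(h,z)=d(g\inv h,g\inv z)/\delta$. Every $g\in\Phi$ with $g\inv y\notin E_t$ is branching. So \eqref{eq:transport} gives $\lambda(E_t)\geq3\lambda(E)/(8\#F)$ for all $t$, a contradiction.
\end{proof}

\subsection{The map $\CQ$}

\begin{prop}\label{prop:exists}
Let $M$ be an infinite Bowditch boundary of $G$. Let $D$ be a metric dendrite such that each parabolic subgroup fixes a point of $T$. Then $g\mapsto gx$ extends continuously to an equivariant map $\CQ:M\to D$.
\end{prop}

\begin{proof}
Suppose that the orbit map has no limit at $\xi\in M$. Then there are geodesics $[g_n,g'_n]$ converging to $\xi$ such that $g_nx$ and $g'_nx$ have distinct limits. For conical $\xi$ this follows from Lemma~\ref{lem:bowditch}(3). For parabolic $\xi$ it follows from Lemma~\ref{lem:bowditch}(2), because by nullity $h_nx$ tends to the fixed point of $G_\xi$.

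Let $J$ be an arc strictly between the two limits. For $y\in J$, the geodesics eventually meet $W_y(K_0)$, so $\xi\in\Lambda(y)$. Hence $g\xi\in\Lambda(y)$ for all $g\in W_y(J)$. By Proposition~\ref{prop:generic}, for almost every $y\in J$ the set $W_y(J)$ is infinite and $\Lambda(y)$ is finite. So there is $z\in J\cap Gy$ such that $hz\in J$ for infinitely many $h\in G_\xi$.

If $G_\xi$ fixes no point of $T$, it is virtually cyclic and acts metrically properly, a contradiction. If it fixes $P\in T$, choose $y\notin GP$. At most two points of $J$ lie at a given distance from $P$. So the arc $[P,z]$ has infinite stabilizer, which contradicts nullity.
\end{proof}

\subsection{Good points}

Assume now that $M$ is an infinite Bowditch boundary and that $\CQ:M\to D$ is a continuous equivariant surjection. A point $c\in T$ is \textbf{good} if it has two directions, $G_c$ is finite, $\Lambda(c)=\CQ\inv(c)$, and either $c$ has one preimage, or it has two preimages and, for every arc $J$ with endpoint $c$:
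\begin{enumerate}
\item[(a)] $\CQ\inv(y)$ tends to $\CQ\inv(c)$ in the Hausdorff topology as $y\to c$ in $J$;
\item[(b)] $W_c(J\smallsetminus\{c\})$ accumulates at both points of $\CQ\inv(c)$.
\end{enumerate}

\begin{lem}\label{lem:good}
Every arc $I\subset T$ contains uncountably many good points.
\end{lem}

\begin{proof}
Identify $I$ with an interval and let $\pi:D\to I$ be the projection. The function $\pi\circ\CQ$ has countably many locally extremal values. Discard these values, the endpoints of $I$, the branch points, and the images of parabolic points and of loxodromic fixed points.

Let $c$ be a remaining point and $\xi\in\CQ\inv(c)$. There are $g_n,g'_n\to\xi$ with $\pi(g_nx)<c<\pi(g'_nx)$. The geodesics $[g_n,g'_n]$ meet $W_c(K_0)$, and they converge to $\xi$ by Lemma~\ref{lem:bowditch}(3). Together with Lemma~\ref{lem:null}, this gives $\Lambda(c)=\CQ\inv(c)$. If $c$ has at most two preimages then $G_c$ is finite. Indeed, otherwise $\Lambda G_c\subset\CQ\inv(c)$ would contain a parabolic point or a loxodromic fixed point.

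We are done if uncountably many points of $I$ have one preimage. If not, the closed sets $\{y\ |\ \diam\CQ\inv(y)\geq1/n\}$ cover all but countably many points of $I$. By Baire's theorem, one of them contains a subarc $I'$. Almost every $c\in I'$ has exactly two preimages by Proposition~\ref{prop:generic}(2). Such a point satisfies (a), since a limit of nearby fibres lies in $\CQ\inv(c)$ and has positive diameter.

For $t>0$, the set of $c\in I'$ whose orbit misses $(c,c+t)\cap I'$ meets each orbit in a finite set. It has measure zero by Proposition~\ref{prop:generic}(1). By symmetry, almost every $c\in I'$ is a limit of its orbit from both sides. Now (b) follows for almost every $c$ from Proposition~\ref{prop:generic}(1), applied to all subintervals with rational endpoints.
\end{proof}

\section{Cutting the leaves}\label{sec:cuts}

In this section and the next, we fix the following data.
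\begin{itemize}
\item An infinite Bowditch boundary $M$ of $G$, a metric dendrite $D$, and a continuous equivariant surjection $\CQ:M\to D$.
\item Points $P_1,\dots,P_m\in T\cup G\Omega$ of positive index, in distinct orbits. Each $G_{P_i}$ is finite or maximal parabolic, and each $\CQ_r\inv(P_i)$ is totally disconnected.
\end{itemize}
The translates of the $P_i$ are the \textbf{marked points}. Let $K$ be the closed convex hull of $\Omega\cup K_0\cup\{P_1,\dots,P_m\}$. The \textbf{leaf} of $y\in GK$ is $L_y=W_y(K)$. By Lemma~\ref{lem:null} and the definition of $\Omega$:
\begin{enumerate}
\item[(L1)] if $g_n\in L_{y_n}$ and $g_n\to\xi\in M$, then $y_n\to\CQ(\xi)$;
\item[(L2)] $L_y$ contains every geodesic joining distinct points of $\CQ\inv(y)$.
\end{enumerate}
In particular $\Lambda G_P\subset\CQ\inv(P)$ for every marked point $P$.

\subsection{Cuts and their supports}

\begin{lem}\label{lem:cuts}
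Let $P=P_i$ and $H=G_P$, and let $X_i\subset\CQ_r\inv(P)$ be finite. There is an $H$-invariant family $\CA_P$ of open subsets of $\bG$, finite modulo $H$, such that:
\begin{enumerate}
\item their closures are pairwise disjoint and miss $H\cup\Lambda H$;
\item they cover $\CQ_r\inv(P)$, and each of them meets it;
\item distinct points of $HX_i$ lie in distinct members.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H$ acts properly on $\bG\smallsetminus\Lambda H$. It acts cocompactly on the closed, totally disconnected subset $Z=\CQ_r\inv(P)$. So each $\xi\in Z$ has arbitrarily small compact open neighbourhoods in $Z$ which are $H_\xi$-invariant and disjoint from their other translates.

Choose such neighbourhoods for representatives of $HX_i/H$, with disjoint $H$-saturations. Add finitely many others until the saturations cover $Z$. Remove from each set the saturations of the previous ones, and discard the empty sets. This gives an invariant partition of $Z$ into compact open sets. Thicken its members equivariantly in $\bG$. By properness, this involves only finitely many disjointness conditions.
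\end{proof}

We fix such families, taking $\#X_i\geq2$ when $G_{P_i}$ is finite. We put $\CA_{gP}=g\CA_P$. A \textbf{cut} is a pair $(P,A)$ with $P$ marked and $A\in\CA_P$. Its \textbf{sides} are $A$ and $\bG\smallsetminus A$. Cuts have finite stabilizers and fall into finitely many orbits. The \textbf{core} of $P$ is $R_P=G\smallsetminus\bigcup\CA_P$. Note that $1\in R_{P_i}$.

Let $Y_i$ be a finite set of good points, and let $U_i$ be the component of $D\smallsetminus Y_i$ containing $P_i$. We require that $Y_i$ contain no marked point and no point of $Gx$. We also require that every translate of $K$ containing a point $c\in Y_i$ meet both directions at $c$. As $D\smallsetminus K$ has countably many components, this excludes only countably many points. By Lemma~\ref{lem:good}, we can therefore take $U_i$ arbitrarily small.

For $P=P_i$, define the \textbf{support} and the set of \textbf{exits} of $P$ by
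\[
B_P=\bigcap_{h\in G_P}hU_i,\qquad C_P=\{c\in G_PY_i\ |\ [P,c)\subset B_P\},
\]
and extend these definitions equivariantly. For $z\in GK$ and $c\in Y_i$, Lemma~\ref{lem:null} shows that only finitely many $h\in G_P$ satisfy $[P,c]\subset h\inv[P,z]$. So $[P,z]\cap G_PY_i$ is finite. It follows that along an arc of $GK$, membership in $B_P$ changes only at exits of $P$.

A marked point $P$ is \textbf{active} at $y\in GK$ if $y\in B_P$ and $L_y$ is not contained in a member of $\CA_P$.

\begin{lem}\label{lem:nested}
If the $U_i$ are small enough, the following hold.
\begin{enumerate}
\item If $y\in\overline{B_P}$, then $\CQ\inv(y)\subset\Lambda G_P\cup\bigcup\CA_P$. In particular $\CQ\inv(y)$ misses the frontier of each $A\in\CA_P$.
\item Two elements $g,g'\in G$ are separated by only finitely many cuts $(P,A)$ such that $\overline{B_P}$ meets $gK$.
\item If $P\neq P'$ are active at the same point, there are $A_0\in\CA_P$ and $A'_0\in\CA_{P'}$ with $A_0\cup A'_0=\bG$ and $A_0\cap A'_0\cap G\neq\emptyset$.
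\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P=P_i$. Choose a compact set $Z$ with $G_PZ=M\smallsetminus\Lambda G_P$. The compact set $\CQ(Z\smallsetminus\bigcup\CA_P)$ does not contain $P$. It suffices that $\overline{U_i}$ miss it.

(2) Suppose that infinitely many cuts $u_n(P_i,A)$ have this property. Along a subsequence, $u_n\inv g$ and $u_n\inv g'$ converge to the same point $\xi\in M$, which lies in the frontier of $A$. By (L1), $\CQ(\xi)\in\overline{B_{P_i}}$. This contradicts (1).

(3) Suppose that this fails for a sequence of choices with $\diam U_i\to0$ for all $i$. After translating and extracting, we have $P=P_i$ and $P'=u_nP_j$, where $u_n$ is shortest in $G_{P_i}u_nG_{P_j}$. Let $y_n$ be a point at which both are active, and let $z_n=u_n\inv y_n$. Then $y_n\to P_i$ and $z_n\to P_j$. Since $u_nP_j\neq P_i$, the sequence $u_n$ has no constant subsequence. So we may assume that $u_n\to a$ and $u_n\inv\to r$ in $M$. By Lemma~\ref{lem:bowditch}(1), $a\notin\Lambda G_{P_i}$ and $r\notin\Lambda G_{P_j}$.

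Suppose that the sets $L_{z_n}$ converge to $\{r\}$. Then $\CQ(r)=P_j$ by (L1). So $r$ lies in a member of $\CA_{P_j}$, which eventually contains $L_{z_n}$. This is impossible, as $P_j$ is active at $z_n$. Hence, along a subsequence, there are $g_n\in L_{z_n}$ staying away from $r$. By (C), the elements $u_ng_n\in L_{y_n}$ tend to $a$, and so $\CQ(a)=P_i$. Symmetrically, $\CQ(r)=P_j$.

Let $A_0\in\CA_{P_i}$ contain $a$, and let $A\in\CA_{P_j}$ contain $r$. By (C), the complement of $A'_0=u_nA$ converges to $\{a\}$. So the conclusion holds for large $n$, a contradiction.
\end{proof}

\subsection{The tree of a leaf}

We fix the $U_i$ as in Lemma~\ref{lem:nested}. For $y\in GK$, consider the cuts $(P,A)$ with $y\in B_P$ which separate two elements of $L_y$. Their marked points are active at $y$. By Lemma~\ref{lem:nested}(3), they induce distinct, pairwise nested bipartitions of $G$. By Lemma~\ref{lem:nested}(2), they have a dual tree $S_y$, spanned by $L_y$. For $g,g'\in L_y$, we write $[g,g']_y$ for the reduced path between the vertices at which they sit.

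\begin{lem}\label{lem:centre}
Let $P$ be active at $y$. Choosing in each edge of $S_y$ the side that contains $R_P$ defines a vertex $o_y(P)$. The edges at this vertex are exactly the edges of $S_y$ of the form $(P,A)$. An element $g\in L_y$ sits there if and only if $g\in R_P$. Distinct active points give distinct vertices.
\end{lem}

\begin{proof}
Let $P'\neq P$ be active, and take $A_0,A'_0$ as in Lemma~\ref{lem:nested}(3). Each cut of $P'$ has a side containing $A'_0$, and hence $G\smallsetminus A_0$. This side contains $R_P$, and also a side of each cut of $P$. Therefore the choice of sides is well defined, and it is the endpoint outside $A$ of every edge $(P,A)$. If there is no such edge, then $L_y\subset R_P$ and $S_y$ is a single vertex.

If $g\in L_y\cap A$ with $A\in\CA_P$, then $(P,A)$ is an edge, since $P$ is active. It separates $g$ from $o_y(P)$. Finally, $L_y$ is contained neither in $A_0$ nor in $A'_0$, so it meets both. Thus $(P,A_0)$ and $(P',A'_0)$ are two edges separating $o_y(P)$ from $o_y(P')$. In particular no edge of $P'$ is incident to $o_y(P)$.
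\end{proof}

\section{Computing the index}\label{sec:index}

\subsection{Tails}

Let $C$ be the set of all exits. It consists of finitely many orbits of good points. As $G_c$ is finite, each $c\in C$ is an exit of only finitely many marked points $P$. For each of them, every point of $\CQ\inv(c)$ lies in a member of $\CA_P$, by Lemma~\ref{lem:nested}(1). We call $c$ \textbf{double} if a cut of one of these marked points separates two points of $\CQ\inv(c)$. Let $C_2$ be the set of double exits.

Denote by $+$ and $-$ the two directions at $c$. We say that a property holds \textbf{at $c^\pm$} if it holds for all $y\notin C$ close enough to $c$ on an arc that leaves $c$ in this direction. Each element of $L_c$ belongs to the leaf at $c^+$ and at $c^-$.

Let $c$ be double, with $\CQ\inv(c)=\{\xi,\eta\}$. Let $\CC^\pm$ be the set of cuts that separate $\xi$ from $\eta$ and whose support contains $c^\pm$. The sets $\CC^+$ and $\CC^-$ differ only by finitely many cuts, belonging to marked points of which $c$ is an exit.

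\begin{lem}\label{lem:line}
Ordered by inclusion of the sides containing $\xi$, each of $\CC^+$ and $\CC^-$ is isomorphic to $\Z$. A given $g\in L_c$ is on the side of $\eta$ for all cuts far enough towards $\xi$, and vice versa.
\end{lem}

\begin{proof}
The leaf $L_c$ accumulates at $\xi$ and $\eta$. So any finitely many cuts of $\CC^\pm$ separate a common pair of elements of $L_c$, and are edges of $S_y$ at $c^\pm$. Hence the order is linear. Its bounded intervals are finite by Lemma~\ref{lem:nested}(2).

Up to translation, $c$ is an exit of $P=P_i$ and a cut $(P,A)$ separates $\xi$ from $\eta$. By (a), this cut splits every fibre over a short arc $J\subset[P,c]$ ending at $c$. By (b), there are $g_n\to\xi$ with $g_n\inv c\in J\smallsetminus\{c\}$. The cuts $g_n(P,A)$ belong to $\CC^+\cap\CC^-$, and infinitely many of them are distinct.

To locate them, note that the geodesics joining two points of a fibre over $J$ separated by $A$ meet a fixed finite set, by (V) and Lemma~\ref{lem:nested}(1). By (V) again, each of them crosses from $A$ to its complement inside a fixed larger finite set. After extraction, (L2) thus gives $w,w'\in G$ such that $g_nw,g_nw'\in L_c$ are separated by $g_n(P,A)$. Both sequences tend to $\xi$. So $g_n(P,A)$ eventually lies beyond any given cut of $\CC^\pm$, towards $\xi$. The same argument applies to $\eta$.

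Finally, some $g'\in L_c$ is on the side of $\eta$ for a given cut, and so for all cuts beyond it. Only finitely many of these separate $g$ from $g'$.
\end{proof}

For each $c\in C$ we now choose \textbf{tails}. These are disjoint subsets of $L_c$ whose union has finite complement in $L_c$. If $c$ is not double, there is one tail. If $c$ is double, there are two, accumulating only at $\xi$ and only at $\eta$ respectively. By removing finitely many elements we arrange the following.
\begin{enumerate}
\item[(T1)] If $c$ is an exit of $P$, each tail of $c$ lies in one member of $\CA_P$.
\item[(T2)] If $c$ is double, there are two cuts of $\CC^+\cap\CC^-$, each of which separates one tail from the other, and between which lie all the cuts that are not common to $\CC^+$ and $\CC^-$.
\end{enumerate}
Since $G_c$ is finite, the choice of tails can be made $G$-equivariant.

\subsection{Gluing the trees}

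Let $g,g'\in G$. An \textbf{obstacle} for $(g,g')$ is a point $c\in C\cap gK\cap g'K$ such that $g$ and $g'$ are not in a common tail of $c$. There are finitely many obstacles. Indeed, suppose that $u_nc$ are distinct obstacles. Along a subsequence, the elements $u_n\inv g$ and $u_n\inv g'$ of $L_c$ converge to the same point of $M$. So they eventually lie in a common tail of $c$, a contradiction.

A \textbf{rectangle} $(g,g';y,z)$ consists of $g,g'\in G$, possibly equal, and $y,z\in gK\cap g'K\smallsetminus C$, such that $[y,z]$ contains no obstacle for $(g,g')$. By (T1), if $(P,A)$ separates $g$ from $g'$, then $[y,z]$ contains no exit of $P$. So $[g,g']_y$ and $[g,g']_z$ cross the same cuts. They cross them in the same order, which is given by inclusion of sides.

Let $\Gamma$ be the graph obtained from the disjoint union of the trees $S_y$, $y\in GK\smallsetminus C$, by identifying $[g,g']_y$ with $[g,g']_z$ for every rectangle. Each edge of $\Gamma$ is labelled by a cut, and its two ends correspond to the two sides. So $G$ acts on $\Gamma$ without inversion and with finite edge stabilizers.

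We also view $[g,g']_y$ as a $1$-chain in $\Gamma$. For $g,g'\in L_c$, this chain is constant at $c^+$ and at $c^-$. We put
\[
\Delta_c(g,g')=[g,g']_{c^+}-[g,g']_{c^-}.
\]
Then $\Delta_c(g,g')+\Delta_c(g',g'')=\Delta_c(g,g'')$, and $\Delta_c$ vanishes on pairs in a common tail. If $c$ is double and $g,g'$ lie in its two tails, then $z_c=\Delta_c(g,g')$ is a cycle, well defined up to sign.

\begin{lem}\label{lem:homology}
The graph $\Gamma$ is connected, and the cycles $z_c$, $c\in C_2$, generate $H_1(\Gamma)$.
\end{lem}

\begin{proof}
For fixed $g$, the trees $S_y$ with $y\in gK$ map to one component of $\Gamma$: each obstacle for $(g,g)$ can be crossed using an element of one of its tails. For a generator $s$, the sets $gK$ and $gsK$ share the point $gsx\notin C$. So $\Gamma$ is connected.

Lift a loop of $\Gamma$ to the trees, edge by edge. Consecutive lifts are linked by finitely many identifications through rectangles. At each of these, insert a backtrack to an element $g$ of the rectangle. The loop then becomes a cyclic sum
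\begin{equation}\label{eq:loop}
\sum_i[g_i,g_{i+1}]_{y_i},\qquad\text{where each }(g_i,g_i;y_{i-1},y_i)\text{ is a rectangle.}
\end{equation}

From now on we compute modulo the span of the $z_c$. For $g\in L_c$, let $\delta_c(g)=\Delta_c(a,g)$, where $a$ is any element of a tail of $c$. This does not depend on $a$, and it vanishes if $g$ is in a tail. For $y,z\in gK\smallsetminus C$, put
\[
\nu_g(y,z)=\sum_{c\in C\cap[y,z]}\delta_c(g),
\]
where the direction $+$ points to $z$. The sum has finitely many non-zero terms. As $C$ contains no branch point, $\nu_g(y,z)+\nu_g(z,w)=\nu_g(y,w)$. Summing over obstacles gives, for $y,z\in gK\cap g'K\smallsetminus C$,
\[
[g,g']_z-[g,g']_y=\nu_{g'}(y,z)-\nu_g(y,z).
\]
Therefore
\[
\omega(g,g')=\nu_g(gx,y)+[g,g']_y+\nu_{g'}(y,g'x)
\]
does not depend on $y\in gK\cap g'K\smallsetminus C$.

A non-empty intersection of finitely many translates of $K$ contains a point outside $C$. So $\omega$ is a $1$-cocycle on the nerve of the family $(gK)_{g\in G}$. The nerve of a family of subtrees of a tree has contractible components. Hence $\sum_i\omega(g_i,g_{i+1})=0$. This sum equals \eqref{eq:loop}, because $\nu_{g_i}(y_{i-1},y_i)=0$ for all $i$.
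\end{proof}

A marked point $P$ is active at $P$, since $L_P$ meets $R_P$. Let $v_P$ be the image in $\Gamma$ of $o_P(P)$.

\begin{lem}\label{lem:vertices}
The map $P\mapsto v_P$ is injective. In particular the stabilizer of $v_P$ is $G_P$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:centre}, it is enough to show that a rectangle $(g,g';y,z)$ can identify $o_y(P)$ only with $o_z(P)$. Suppose that $[g,g']_y$ contains $o_y(P)$. If the path is non-trivial, this vertex is the endpoint outside $A$ of an edge $(P,A)$ of the path. The corresponding vertex of $S_z$ is $o_z(P)$. If the path is trivial, then $g\in R_P$. By (T1), $g$ lies in no tail of an exit of $P$. So $z\in B_P$, the point $P$ is active at $z$, and $g$ sits at $o_z(P)$.
\end{proof}

\subsection{Gates and cusps}

An edge of $S_y$ is \textbf{essential} if it separates two points of $\CQ\inv(y)$. Let $\Gamma_0=(V_0,E_0)$ be the subgraph of $\Gamma$ formed by the images of the essential edges and by the vertices $v_P$.

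By (L2), each essential edge lies on a path $[g,gs]_y$, where $s$ is a generator. As $(1,s)$ has finitely many obstacles, the images of these paths fall into finitely many orbits. So $\Gamma_0$ is finite modulo $G$.

Two half-edges of $\Gamma_0$ are in the same \textbf{gate} if they have the same vertex, the same cut and the same side. Each gate is finite and has finite stabilizer. Let $\mathcal G$ be the set of gates, and $\mathcal G_v$ the set of gates at $v$.

\begin{lem}\label{lem:gates}
We have $\|\mathcal G_{v_P}\|_{G_P}\geq\|\CA_P\|_{G_P}$. Every vertex of $\Gamma_0$ with finite stabilizer has at least two gates.
\end{lem}

\begin{proof}
Each $A\in\CA_P$ separates two points of $\CQ\inv(P)$. By (L2) and Lemma~\ref{lem:centre}, it gives an essential edge at $o_P(P)$. This proves the first assertion, and the second one for the vertices $v_P$.

Now let $u$ be an endpoint of an essential edge $e$ of $S_y$, and let $v$ be its image in $\Gamma$. Take $\xi\in\CQ\inv(y)$ on the side of $u$, and $\eta\in\CQ\inv(y)$ on the other side. Let $(g_i)_{i\in\Z}$ be a geodesic from $\eta$ to $\xi$. It lies in $L_y$.

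If $u$ lies on infinitely many paths $[g_i,g_{i+1}]_y$, then the corresponding vertices $g_i\inv v$ take finitely many values, and $G_v$ is infinite. Otherwise $g_i$ stays, for large $i$, beyond an edge $e'\neq e$ at $u$. By Lemma~\ref{lem:nested}(1), $e'$ separates $\xi$ from $\eta$. It is essential and its cut differs from that of $e$.
\end{proof}

\begin{lem}\label{lem:cusps}
We have $2\|E_0\|\geq\|\mathcal G\|+2\|C_2\|$.
\end{lem}

\begin{proof}
Let $c$ be double, with fibre $\{\xi,\eta\}$. For $\kappa\in\CC^\pm$, let $e^\pm(\kappa)$ be the image in $\Gamma$ of the edge $\kappa$ at $c^\pm$. By (a), it belongs to $\Gamma_0$. An edge lying between two edges that separate $\xi$ from $\eta$ also separates them. So consecutive cuts of $\CC^\pm$ give consecutive edges.

For a common cut $\kappa$, we have $e^+(\kappa)=e^-(\kappa)$ if $\kappa$ separates two elements of one tail. If it does not, no rectangle identifies edges labelled $\kappa$ across $c$, and $e^+(\kappa)\neq e^-(\kappa)$. By Lemma~\ref{lem:line}, the first case occurs for all cuts far enough towards $\xi$. The second case occurs for the two cuts of (T2).

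Let $\kappa$ be the last common cut towards $\xi$ with $e^+(\kappa)\neq e^-(\kappa)$. By (T2), the next cut is the same in $\CC^+$ and $\CC^-$, and its two edges coincide. So the half-edges of $e^+(\kappa)$ and $e^-(\kappa)$ on the side of $\xi$ lie in one gate. We say that the \textbf{cusp} $(c,\xi)$ links them. This construction is equivariant, and the $G$-set of cusps has weight $2\|C_2\|$.

Consider a gate, with cut $\kappa$. Distinct cusps in this gate have distinct points $c$, since the side determines $\xi$. Let $(c,\xi)$ be one of them. Each edge labelled $\kappa$ comes only from trees $S_y$ with $y$ in one direction at $c$. The cusp $(c,\xi)$ links half-edges from different directions, whereas every other cusp of the gate links half-edges from the same direction. Thus the links form a forest, and the gate has at least one more half-edge than it has cusps. Divide by the order of the stabilizer of the gate and sum over $\mathcal G/G$.
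\end{proof}

\begin{thm}\label{thm:metric}
For the data fixed in Section~\ref{sec:cuts}, we have $\sum_{i=1}^m\ind(P_i)\leq2b(G)$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:euler}, \ref{lem:homology} and \ref{lem:cusps} give
\[
2b(G)\geq\sum_{[v]\in V_0/G}2\beta(G_v)+2\|E_0\|-2\|C_2\|\geq\sum_{[v]\in V_0/G}\big(2\beta(G_v)+\|\mathcal G_v\|_{G_v}\big).
\]
Every term of the last sum is non-negative. This is clear if $G_v$ is infinite, and follows from Lemma~\ref{lem:gates} otherwise. By Lemma~\ref{lem:vertices}, the $v_{P_i}$ lie in distinct orbits. By Lemmas~\ref{lem:gates} and \ref{lem:cuts}, the term of $v_{P_i}$ is at least $2\beta(G_{P_i})+\|G_{P_i}X_i\|_{G_{P_i}}$. It remains to take the supremum over the finite sets $X_i$.
\end{proof}

\section{Dendrites}\label{sec:dendrites}

\subsection{Point stabilizers as parabolic subgroups}

We need the following case of Guirardel's theorem. Its chain conditions hold because arc stabilizers have bounded order.

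\begin{thm}[{\cite[Theorem~5.1]{Gui}}]\label{thm:guirardel}
Let a finitely generated group act minimally and non-trivially on an $\R$-tree, with arc stabilizers of order at most $k$. Let $\mathcal H$ be a finite family of subgroups fixing points. Then either the group splits relative to $\mathcal H$ over a subgroup of order at most $k$, or the tree is a finite graph of actions in which each vertex action is of one of three types:
\begin{enumerate}
\item simplicial;
\item axial, that is, an action on a line with dense orbits;
\item of Seifert type, that is, dual modulo its kernel to an arational measured foliation on a compact $2$-orbifold.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:rips}
Let $D$ be a metric dendrite with arc stabilizers of order at most $k$. Let $\mathcal H$ be a finite family of infinite stabilizers of points of $T$. Then $G$ has a relatively hyperbolic structure such that:
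\begin{enumerate}
\item the groups of $\mathcal H$ are maximal parabolic;
\item each maximal parabolic subgroup $H$ fixes a point of $T$, and $b(H)\leq b(G)-\frac1{84k}$;
\item each non-degenerate connected set of conical points lies in a circle, which is the limit set of a finitely generated subgroup fixing no point of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Split $G$ over a subgroup of order at most $k$ relative to $\mathcal H$, if this is possible. Repeat in the infinite vertex groups, relative to the conjugates of members of $\mathcal H$ that they contain. By \eqref{eq:gap}, the process stops. As edge groups are finite, the successive splittings combine into one finite graph of finitely generated groups.

Let $G'$ be a vertex group fixing no point of $T$. Apply Theorem~\ref{thm:guirardel} to its minimal subtree $T'$. There is no further splitting, so $T'$ is a graph of actions. A non-degenerate simplicial vertex action would give a further splitting, and an axial one would contradict nullity. So every non-degenerate vertex tree $Y$ is of Seifert type.

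The orbifold of $Y$ is hyperbolic, since otherwise $Y$ would be axial. Its Euler characteristic is at most $-1/84$ and the kernel has order at most $k$. So $b(G_Y)\geq1/(84k)$. By arationality, the infinite point stabilizers of $G_Y$ are its boundary subgroups.

Consider the bipartite tree whose vertices are the subtrees $Y$, and the points of $T'$ that lie in two of them or have infinite stabilizer in $G'$. Edges are given by inclusion. Suppose that a conjugate $H=G_P$ of a member of $\mathcal H$ lies in $G'$. Then $P\in T'$. Otherwise each finitely generated subgroup of $H$ would fix both $P$ and a point of $T'$, and would have order at most $k$. So $H$ is a vertex group of the bipartite tree.

Refine the splitting of $G$ by these trees, and subdivide the old edges. We get a $G$-tree $S$, finite modulo $G$, with finite or virtually cyclic edge groups. Its vertices are the Seifert vertices $Y$, no two of which are adjacent, and elliptic vertices, whose groups fix points of $T$. The groups of $\mathcal H$ are elliptic vertex groups. Each infinite elliptic vertex group $H$ satisfies the inequality of (2). This follows from \eqref{eq:gap} if $H$ is an old vertex group. Otherwise Lemma~\ref{lem:euler} gives $b(H)+b(G_Y)\leq b(G')\leq b(G)$.

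The rest is a simple case of the combination theorem of \cite{Dah}. Replace the star of each Seifert vertex $Y$ by a Cayley graph of $G_Y$, coned off along the cosets of the incident edge groups. The cone points are the neighbours of $Y$. This piece is fine and hyperbolic, and its Bowditch boundary is a circle, as one sees from a hyperbolic structure of finite area. The pieces and the remaining edges are glued at cut vertices along a tree. So the resulting graph is fine and hyperbolic, and $G$ is hyperbolic relative to the infinite elliptic vertex groups.

The branches at an elliptic vertex partition the conical points into relatively open sets. A non-degenerate connected set of conical points therefore lies in the boundary of one piece. This proves (3).
\end{proof}

\subsection{Looking for a metric}

An arc \textbf{crosses} a direction if it meets both this direction and its complement. A direction at a point of $T$ is \textbf{discrete} if each arc of $T$ crosses only finitely many of its translates. The next statement is related to Levitt's theorem on non-nesting actions \cite{Lev}. We need the $\R$-tree to be a quotient of $D$, and we obtain it by imitating the construction of Haar measure.

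\begin{prop}\label{prop:measure}
Let $\CQ:M\to D$ be non-elementary, with arc stabilizers of order at most $k$. Assume that no direction is discrete. Then $\CQ$ is onto, and there is a continuous equivariant map $q$ from $D$ onto a metric dendrite $D'$ whose arc stabilizers have order at most $k$.
\end{prop}

\begin{proof}
For every direction $O$ at a point $y\in T$, one of the segments $[x,sx]$ crosses infinitely many translates of $O$. So $W_y(K_0)$ is infinite, and $y\in\CQ(M)$ by Lemma~\ref{lem:null}. As $T$ is dense, $\CQ$ is onto.

For arcs $I,J\subset T$, let $n_J(I)$ be the maximal number of translates of $J$ contained in $I$ with disjoint interiors. It is finite by nullity. It is additive, up to an error of $1$, when $I$ is divided in two. Moreover $N_J=\max_sn_J([x,sx])$ tends to infinity along a shrinking sequence of initial arcs $J$ of $O$. Let $\mu(I)$ be an ultralimit of $n_J(I)/N_J$. Then $\mu$ is invariant, additive, non-zero, and finite on each arc of $T$.

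Suppose that $\mu([y,z])$ does not tend to $0$ as $z\to y$ along an arc. Then an arc crossing infinitely many translates of the corresponding direction has infinite measure. This is impossible, so $\mu$ is continuous along arcs.

Declare $y,z\in D$ equivalent if $\mu$ vanishes on all arcs in the interior of $[y,z]$. The classes are closed and connected. In a dendrite, only finitely many disjoint subcontinua can have diameter above a given positive number. So the relation is closed, and the quotient $D'$ is a dendrite, being a monotone image of $D$.

Two non-terminal points of $D'$ correspond to classes joined by a minimal arc, which lies in $T$. Define their distance as the measure of this arc. This gives an invariant $\R$-tree metric. The action is null and minimal by Lemma~\ref{lem:null}, applied to $q\circ\CQ$. An element fixing the two points fixes the endpoints of the arc between the classes. By nullity it has finite order, so it fixes this arc pointwise.
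\end{proof}

\subsection{The index inequality}

\begin{thm}\label{thm:main}
Let $M$ be a boundary of an infinite finitely generated group $G$. Let $G$ act by homeomorphisms on a dendrite $D$, and let $\CQ:M\to D$ be continuous and equivariant. Assume that the finite subgroups of $G$ which fix an arc of $D$ pointwise have bounded order. Then $\ind(\CQ)\leq2\,\bl(G)$.
\end{thm}

\begin{proof}
Let $k$ be the bound. We argue by induction on the integer part of $84k\,b(G)$.

If $\CQ$ is constant, its index is $2b(G)$. If $\CQ$ is not constant and $M$ is finite, then $G$ is virtually cyclic and the index is $0$. So, replacing $D$ by the closed convex hull of $\CQ(M)$, we may assume that $\CQ$ is non-elementary. Arc stabilizers are then finite, hence of order at most $k$.

Let $\mathcal P\subset\CQ(M)$ be a finite set of points of positive index, in distinct orbits. We must bound $\sum_{P\in\mathcal P}\ind(P)$. By Lemma~\ref{lem:terminal}, a terminal point of $\mathcal P$ has finite stabilizer and at least three preimages.

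For $H\leq G$, write $\ind_H(P)$ for the local index formula applied to $H$ and to $\CQ|_{\Lambda H}$. We use this notation even if $H$ is finite or $P\notin\CQ(\Lambda H)$.

\smallskip
\noindent\underline{First case: there is a discrete direction $O$, based at $y\in T$.}
An element preserving $O$ sends a short initial arc of $O$ to an arc nested with it. By nullity it fixes this arc. Hence $\#G_O\leq k$.

The translates of $\{O,D\smallsetminus O\}$ have a dual tree $S$, spanned by $T$, with one orbit of edges. For a vertex or an end $v$ of $S$, let $D_v$ be the intersection of the closures of the sides chosen by $v$. If $v$ is a vertex, $D_v$ is a proper subcontinuum containing a point of $Gy$. By Lemma~\ref{lem:null}, $\CQ(\Lambda G_v)\subset D_v$, and so $G_v\neq G$. The vertex groups are finitely generated and undistorted. By \eqref{eq:gap}, the induction hypothesis applies to the infinite ones.

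The group $G$ is hyperbolic relative to its infinite vertex groups, and the conical points are the ends of $S$. Let $g_n\to\xi\in M$. Along a subsequence, $g_n$ converges to a point $v$ of this Bowditch boundary. By Lemma~\ref{lem:bowditch} and (V), either $v$ is a vertex and $\xi\in\Lambda G_v$, or $v$ is an end and it determines $\xi$. In both cases $\CQ(\xi)\in D_v$.

For $P\in D$, let $\sigma(P)$ be the choice of the sides containing $P$. If $P\in D_v$, then $v$ equals $\sigma(P)$ or differs from it at a single translate of $O$, which is based at $P$. For $P\in\mathcal P$, the choice $\sigma(P)$ is a vertex, since $P$ lies in $T$ or has several preimages. It is fixed by $G_P$. Therefore
\[
\ind(P)=\ind_{G_{\sigma(P)}}(P)\qquad\text{for }P\in\mathcal P\smallsetminus Gy .
\]
Let $v=\sigma(y)$, and let $w$ be the other endpoint of the edge $O$. The fibre of $y$ lies in $\Lambda G_v\cup G_y\Lambda G_w$. Moreover $G_y\leq G_v$ and $G_y\cap G_w=G_O$. Therefore
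\[
\ind(y)\leq\ind_{G_v}(y)+\ind_{G_w}(y)+\frac2{\#G_O}.
\]

We add these relations over $\mathcal P$ and group the terms by orbits of vertices $u$ of $S$. The pairs (point, vertex) that occur lie in distinct orbits. If $G_u$ is infinite, its terms add up to at most $2\beta(G_u)$ by induction. Here a term with empty fibre causes no harm: it concerns a translate of $y$, whose stabilizer in $G_u$ is then finite by Lemma~\ref{lem:null}, so it is negative. If $G_u$ is finite, each of its terms is at most $-2/\#G_u=2\beta(G_u)$.

If $\mathcal P$ meets $Gy$, all orbits of vertices occur, and we conclude by Lemma~\ref{lem:euler} with $\Gamma_0=S$. If not, we conclude by the same lemma, taking for $\Gamma_0$ the vertices with infinite stabilizer.

\smallskip
\noindent\underline{Second case: no direction is discrete.}
Let $q:D\to D'$ be given by Proposition~\ref{prop:measure}. Put $\CQ'=q\circ\CQ$, and write $\ind'$ for its local index. After translating the points of $\mathcal P$, distinct points of $q(\mathcal P)$ lie in distinct orbits.

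A point of $q(\mathcal P)$ with infinite stabilizer is not terminal. Otherwise, by Lemma~\ref{lem:terminal}, it would have a single preimage in $M$, with infinite virtually cyclic stabilizer, and the point of $\mathcal P$ above it would have index $0$. So we can apply Proposition~\ref{prop:rips} to $D'$ and to the infinite stabilizers of points of $q(\mathcal P)$.

We claim that, for each $v\in q(\mathcal P)$,
\begin{equation}\label{eq:refine}
\sum_{P\in\mathcal P,\ q(P)=v}\ind(P)\leq\ind'(v).
\end{equation}
Put $H=G_v$. It contains the groups $G_P$ that occur. If $H$ is finite, the claim follows from $\sum\#\CQ\inv(P)/\#G_P\leq\#\CQ'^{-1}(v)/\#H$ and $2/\#G_P\geq2/\#H$. If $H$ is infinite, it is maximal parabolic, and the induction hypothesis applies to it by Proposition~\ref{prop:rips}(2). We have
\[
\ind(P)=\ind_H(P)+\|\CQ\inv(P)\smallsetminus\Lambda H\|_{G_P}.
\]
If $P\notin\CQ(\Lambda H)$, then $G_P$ is finite by properness, and $\ind_H(P)<0$. So the first terms add up to at most $2b(H)$. The second terms add up to at most $\|\CQ_r'^{-1}(v)\|_H$. This proves \eqref{eq:refine}.

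Let $M''$ be the Bowditch boundary given by Proposition~\ref{prop:rips}. It is infinite, because $G$ contains $F_2$ and is not parabolic. Let $\CQ'':M''\to D'$ be given by Proposition~\ref{prop:exists}, with local index $\ind''$. Both $\CQ'$ and $\CQ''$ extend the same orbit map, so $\CQ''$ is onto.

By Lemma~\ref{lem:bowditch}(3) and (V), there is an equivariant map $\theta$ from the conical points of $M''$ to $M$, such that $g_n\to\zeta$ implies $g_n\to\theta(\zeta)$. Let $v\in q(\mathcal P)$ and $\xi\in\CQ_r'^{-1}(v)$. Choose $g_n$ converging to $\xi$ in $M$ and to some $\zeta$ in $M''$. Then $\CQ''(\zeta)=v$. If $\zeta$ were parabolic, Lemma~\ref{lem:bowditch}(2) would give $\xi\in\Lambda G_\zeta\subset\Lambda G_v$. So $\zeta$ is conical, hence regular, and $\xi=\theta(\zeta)$. As $G_\zeta\leq G_\xi$, we obtain
\[
0<\ind'(v)\leq\ind''(v).
\]

The regular fibre of $v$ in $M''$ consists of conical points, and it is totally disconnected. Otherwise, by Proposition~\ref{prop:rips}(3), $\CQ''$ would be constant on an arc of a circle $\Lambda G_Y$, where $G_Y$ contains a hyperbolic isometry $h$ of the $\R$-tree. Since $G_Y$ acts minimally on this circle, $\CQ''$ would be constant on all of it. But the two ends of the axis of $h$ give distinct points of $\CQ''(\Lambda G_Y)$.

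Finally, if $v$ is terminal, it has finite stabilizer and so at least three preimages in $M''$. Thus Theorem~\ref{thm:metric} applies to $\CQ''$ and $q(\mathcal P)$. Together with \eqref{eq:refine}, it gives
\[
\sum_{P\in\mathcal P}\ind(P)\leq\sum_{v\in q(\mathcal P)}\ind''(v)\leq2b(G).\qedhere
\]
\end{proof}

\subsection{Actions on $\R$-trees}

\begin{thm}\label{thm:trees}
Let $G$ be a finitely generated relatively hyperbolic group with infinite Bowditch boundary $M$. Let $G$ act minimally by isometries on an $\R$-tree $T$ which is not a point. Assume that parabolic subgroups fix points and that arc stabilizers are finite of bounded order. Then the orbit maps extend continuously to an equivariant map $\CQ:M\to\widehat T$, and $\ind(\CQ)\leq2\,\bl(G)$.
\end{thm}

\begin{proof}
The space $\widehat T$ is a dendrite \cite{CHL07}, and by minimality its non-terminal points are those of $T$. By Proposition~\ref{prop:exists} and Theorem~\ref{thm:main}, it suffices to show that the action is null. This is the usual commutator argument.

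Suppose that $J\subset g_nI$ for distinct $g_n$. Shrink $J$ so that all its subarcs have the same stabilizer $F$. Along a subsequence, the embeddings $g_n\inv:J\to I$ converge. For large $m$ and $n$, the element $g_mg_n\inv$ translates the middle half of $J$ along $J$, by an amount that tends to $0$. These elements normalize $F$ and commute modulo $F$. The group they generate does not contain $F_2$, so it is finite, virtually cyclic or parabolic. Its translation lengths therefore form a discrete set. Hence $g_mg_n\inv\in F$ for all large $m$ and $n$, which is impossible.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Cases of equality}

For free groups, equality holds for the trees of surface type \cite{CH}. More generally, let $\Sigma$ be a compact hyperbolic surface carrying a filling measured lamination. Form $G$ by amalgamating a finitely generated group $H_i$ to $\pi_1\Sigma$ along each boundary curve. Then $b(G)=-\chi(\Sigma)+\sum b(H_i)$, and $G$ is hyperbolic relative to the $H_i$. Gluing copies of the dual tree at points fixed by the conjugates of the $H_i$ gives a $G$-tree with trivial arc stabilizers.

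A complementary ideal polygon with $n$ vertices contributes at least $n-2$ to the index. A crown with $n$ spikes around the $i$-th boundary curve contributes at least $n+2b(H_i)$. By the Gauss--Bonnet formula these numbers add up to $2b(G)$. So equality holds in Theorem~\ref{thm:trees}.

\subsection{Convergence actions}

The index makes sense for any convergence action. However, (V) cannot be weakened to (C), even for free isometric actions of free groups.

\begin{prop}
Let $G=F_N$, $N\geq2$, act freely and minimally by isometries on an $\R$-tree $T$ with dense orbits, and let $P\in T$. There are a minimal convergence action of $G$ on a compact metrizable space $M$ and a continuous equivariant map $M\to\widehat T$ whose fibre over $P$ is uncountable. In particular its index is infinite.
\end{prop}

\begin{proof}
As a quotient of $\partial F_N$, the dendrite $\widehat T$ is a boundary of $G$. Let $d$ be a metric on $\bG=G\cup\widehat T$, and put $\rho(z)=d(z,P)$. Let $Z_j$ consist of $P$ and the elements of length at most $j$.

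We choose inductively values $t_j$ of $\rho$ on $G$, with $t_{j+1}\leq t_j/2$. Let $E_j$ be the set of $g\neq1$ such that one of the numbers
\[
d(g,gw)\quad(w\in Z_j),\qquad\min\big(d(g,z);d(g\inv,g\inv z)\big)\quad(z\in G)
\]
is at least $t_{j+1}/2$. This set is finite by (V), (C) and Lemma~\ref{lem:null}. Take $t_{j+2}$ so small that, for all $g\in E_j$:
\begin{enumerate}
\item[(i)] $\rho(gw)>t_{j+2}$ for $w\in Z_j$;
\item[(ii)] $\rho(z)\leq t_{j+2}$ implies $d(g\inv z,g\inv P)<\rho(g\inv P)/(j+2)$.
\end{enumerate}
Let $\ell\geq0$ be continuous and non-increasing on $(0,\infty)$, with $\ell(t_j)=j$. On $\bG\smallsetminus\{P\}$ define
\[
\varphi=\sin\sqrt{\ell\circ\rho},\qquad d'(u,v)=d(u,v)+|\varphi(u)-\varphi(v)|.
\]
We use the following observation. Suppose that $d(u_n,v_n)\to0$ while $d'(u_n,v_n)$ is bounded below. Then there are $j_n\to\infty$ such that one of $\rho(u_n),\rho(v_n)$ is at least $t_{j_n+1}$ and the other is at most $t_{j_n+2}$. In particular $d(u_n,v_n)\geq t_{j_n+1}/2$. Together with (i), this shows that
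\begin{equation}\label{eq:persp}
d'(g,gw)\to0\text{ as }g\to\infty,\qquad\text{for each }w\in G\cup\{P\}.
\end{equation}

Next, $\min(d'(g,z);d'(g\inv,g\inv z))\to0$ as $g\to\infty$, uniformly in $z\in G$. Suppose that this fails along $(g_n,z_n)$. By symmetry we may assume that $d(g_n,z_n)\leq d(g_n\inv,g_n\inv z_n)$. Then $d(g_n,z_n)\to0$ by (C). The observation gives $g_n\in E_{j_n}$, and (i) gives $\rho(z_n)\leq t_{j_n+2}$. By (ii) and the observation, $d'(g_n\inv z_n,g_n\inv P)\to0$. With \eqref{eq:persp} we get $d'(g_n\inv z_n,g_n\inv)\to0$, a contradiction.

Embed $G$ in $\bG\times[-1,1]^G$ by $g\mapsto(g,(\varphi(hg))_{h\in G})$, and let $M$ be its set of accumulation points. Left translations extend to $M$. For fixed $h,h'\in G$, apply the last estimate to the pair $(hgh'^{-1},hz)$ and use \eqref{eq:persp}. This shows that the new compactification satisfies (C). Every point of $M$ is a limit point, so the action is minimal. The first projection maps $M$ onto $\widehat T$. The numbers $\sin\sqrt j$ accumulate everywhere in $[-1,1]$, so the coordinate $\varphi$ maps the fibre of $P$ onto $[-1,1]$.
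\end{proof}

\end{document}
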